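\documentclass[reqno]{amsart}
\usepackage{amssymb,booktabs,cite,enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cV}{\mathcal V}
\newcommand{\Sg}{\operatorname{Sg}}
\newcommand{\Zn}{\mathbb Z_n}
\let\leq\leqslant
\let\geq\geqslant
\let\nleq\nleqslant
\begin{document}

\title{Residually small varieties of semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety of additively idempotent semirings is residually small if and
only if it satisfies $xy+zt\approx xt+zy$ or $x+yz\approx(x+y)(x+z)$.
For arbitrary semirings, we characterize residual smallness and residual
finiteness by two systems of identities and the corresponding property of
an associated semigroup variety. Consequently, the RS conjecture holds for
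finite semirings, every residually finite variety of semirings has a finite
residual bound, and it is decidable whether a finite semiring generates a
residually small variety.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

A variety is \emph{residually small} if some cardinal bounds the sizes of
its subdirectly irreducible members. It is \emph{residually finite} if these
members are all finite, and it has a \emph{finite residual bound} if an
integer bounds their sizes. The \emph{RS conjecture} for a class of finite
algebras asserts that, whenever one of them generates a residually small
variety, that variety has a finite residual bound; see
\cite[Chapter~10]{HM}. The conjecture is true for groups, rings and
semigroups, and false for general algebras. We prove it for semirings.

A \emph{semiring} is an algebra $(S,+,\cdot)$ with two associative
operations, where addition is commutative and both distributive laws hold.
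Constants are not part of the signature, except in
Section~\ref{sec:constants}. An \emph{ai-semiring} is a semiring satisfying
$x+x\approx x$. We write $nx$ for the sum of $n$ copies of $x$.

Rings are semirings. So is every semigroup with zero, once all sums are
declared to be that zero, and every semiring with constant addition arises
in this way. For a variety $\cV$ of semirings, let $\Sg(\cV)$ be the
semigroup variety generated by the multiplicative reducts of the members of
$\cV$ with constant addition.

Our description uses the identity
\begin{equation}\label{eq:add}
 x+y\approx(n+1)x+y\qquad(n\geq2)
\end{equation}
and identities of the form
\begin{equation}\label{eq:star}
 xy+nz\approx n(xy+z)+\sum_k\boldsymbol\ell_k\,(xy+nz)\,\mathbf r_k .
\end{equation}
In \eqref{eq:star}, $\boldsymbol\ell_k$ and $\mathbf r_k$ are words in
$x,y$, at most one of which is empty. The sum is finite, may contain
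repetitions, and may be absent. Table~\ref{tab:systems} lists the two
systems that occur.

\begin{table}[ht]
\centering\small
\caption{The two systems of identities.}
\label{tab:systems}
\begin{tabular}{c l l}
\toprule
System & First identity & Second identity\\
\midrule
I & $n(xy+zt)\approx n(xt+zy)$ & some identity \eqref{eq:star}\\
II & $n(x+yz)\approx n(x+y)(x+z)$ & $(x+yz)^m\approx x+yz$ for some $m\geq2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{thm}\label{thm:main}
Let $\cV$ be a variety of semirings.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cV$ is residually small if and only if $\Sg(\cV)$ is residually
small and, for some $n\geq2$, $\cV$ satisfies \eqref{eq:add} and one of the
systems \textup{I} and \textup{II}.
\item In that case, the subdirectly irreducible members of $\cV$ with
nonconstant addition have bounded finite order. Part \textup{(i)} remains
true with ``residually finite'' in place of both occurrences of
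``residually small''.
\item A variety of ai-semirings is residually small if and only if it
satisfies one of
\begin{align}
 xy+zt&\approx xt+zy,\tag{R}\label{eq:R}\\
 x+yz&\approx(x+y)(x+z).\tag{D}\label{eq:D}
\end{align}
Its subdirectly irreducible members then have at most $16$ elements.
\end{enumerate}
\end{thm}

No finiteness assumption is made on $\cV$. The condition on $\Sg(\cV)$
includes the residual smallness problem for group varieties, to which we add
nothing. For residual finiteness, and for finitely generated varieties, the
semigroup problem has been solved. In these cases the description is
therefore complete, and it gives the following result.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every residually finite variety of semirings has a finite residual
bound.
\item If a finite semiring generates a residually small variety, then that
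variety has a finite residual bound.
\item It is decidable whether a finite semiring generates a residually
small variety.
\end{enumerate}
\end{cor}

Section~\ref{sec:prelim} constructs large subdirectly irreducible algebras
from pairs of translations. Section~\ref{sec:ai} treats ai-semirings, where
the alternative is decided by the presence of the two-element lattice.
Section~\ref{sec:additive} uses this case to derive \eqref{eq:add}, which
separates the members with constant addition from those whose additive
reducts are unions of groups. The latter are treated in
Section~\ref{sec:regular}. Section~\ref{sec:constants} gives the simpler
answer obtained when $0$ and $1$ are named.

The study of residual bounds goes back to Taylor \cite{Taylor} and to
Quackenbush \cite{Quack}, who asked whether a finitely generated residually
finite variety must have a finite residual bound. Residually finite
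varieties of groups were described by Ol'shanskii \cite{Olsh}, and
residually small varieties of rings by McKenzie \cite{McK82}. For rings,
\eqref{eq:star} is a form of McKenzie's condition that $xy$ be a sum of
monomials of degree at least three. Semigroups were treated independently by
Golubov and Sapir \cite{GS}, McKenzie \cite{McK81,McK83} and Kublanovsky
(see \cite[Section~2]{Lyapin}); Dolinka \cite{Dolinka} treated combinatorial
involution semigroups. Freese and McKenzie \cite{FM} proved the RS
conjecture in congruence modular varieties. McKenzie later refuted it for
algebras with a semilattice operation and showed that the residual bound of
a finite algebra is not computable \cite{McK96a,McK96b}.

For semirings, the closest general result known to us is that of Kearnes and
Willard \cite{KW} on congruence meet-semidistributive varieties. It contains
the ai-semiring case of Corollary~\ref{cor:main}(i). Subdirectly irreducible
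members have also been studied in particular varieties. They are small for
distributive quasilattices \cite{Kalman} and Boolean semirings
\cite{Guzman}. Arbitrarily large ones occur among flat extensions of groups
\cite{Jackson} and among commutative multiplicatively idempotent semirings
\cite{CL}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{BS} for universal algebra and to \cite{Herstein} for ring
theory. The variety generated by $S$ is $\V(S)$, and $D_2$ is the lattice
$0<1$, with join as addition and meet as multiplication. Subdirectly
irreducible algebras are nontrivial; the least nontrivial congruence of such
an algebra is its \emph{monolith}. Without qualification, ``idempotent''
refers to addition.

In a semiring $A$, write $a\leq b$ if $a=b$ or $a+s=b$ for some $s\in A$.
This preorder is compatible with both operations. For an idempotent $e$, the
relation $e\leq a$ means $a+e=a$. A \emph{face} is a nonempty set $I$ such
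that $x+y\in I$ exactly when $x,y\in I$. An \emph{absorbing ideal} is a
nonempty set closed under addition of, and two-sided multiplication by,
arbitrary elements. Collapsing it to a point gives the \emph{Rees quotient}.
For a semigroup or semiring $C$, we denote by $C^\infty$ its extension by a
new element absorbing every operation.

A \emph{context} is an expression $t(x)=lxr$, where each of the
\emph{entries} $l,r$ is an element of $A$ or is absent. Its \emph{shape}
records which entries are present, and it is \emph{proper} if at least one
is present. Contexts act as additive maps. A \emph{translation} is a map
$x\mapsto t(x)$ or $x\mapsto t(x)+s$ with $s\in A$. Translations are closed
under composition. Hence the congruence generated by a set of pairs is the
equivalence generated by their translates.

If $\chi$ is a homomorphism from $(A,+)$ to a commutative semigroup, put
\[
 x\equiv_\chi y\quad\Longleftrightarrow\quad
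 \chi(t(x))=\chi(t(y))\ \text{ for every context }t.
\]
This is a semiring congruence contained in the kernel of $\chi$. If $A$ is
subdirectly irreducible and $\chi$ separates a pair in the monolith, then
$\equiv_\chi$ is equality. This applies in particular to the characteristic
function of a face. That case is the syntactic semiring construction of
Pol\'ak \cite{Polak}; compare the context tests in
\cite[Section~4]{MaYue}.

The next observation is the easy direction of Taylor's criterion
\cite{Taylor}. Whenever $\cV$ is residually small, $\kappa$ denotes an
infinite cardinal greater than the size of each of its subdirectly
irreducible members.

\begin{lem}\label{lem:large}
Let $\cV$ be residually small, $B\in\cV$ and $p,q\in B$. Let $U_i$
$(i<\kappa)$ be tuples over $B$ of the same finite length. If every
congruence identifying $U_i$ and $U_j$ for some $i\ne j$ identifies $p$ and
$q$, then $p=q$.
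\end{lem}
\begin{proof}
Otherwise some subdirectly irreducible quotient separates $p$ and $q$. It
has fewer than $\kappa$ elements, so two of the tuples have equal images.
\end{proof}

We shall mostly use this in the following form. Subpower constructions
controlled by twin polynomials are familiar from work on the RS problem; see
\cite{HM,KK}.

\begin{lem}[Twin translations]\label{lem:twin}
Let $\cV$ be residually small, let $A_0,A_1\in\cV$, and let $\rho$ be a
subsemiring of $A_0\times A_1$. Let $f(\xi,\eta)$ and $g(\xi,\eta)$ be
polynomial operations of $\rho$ that agree in the second coordinate; here
$\xi$ may be a tuple. Let $u,u'$ be arguments from $\rho$ with the same
first coordinates, and likewise $v,v'$. Suppose that
\[
 f(u,v)=f(u',v')=(a,c),\qquad f(u',v)=(a,w),\qquad g(u,v)=(b,c).
\]
Then $a$ and $b$ are joined by a finite chain of links
$\{\tau_0(a),\tau_0(b)\}$, where each $(\tau_0,\tau_1)$ is a translation of
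$\rho$ with $\tau_1(w)=c$.

If, moreover, addition is idempotent and $a<b$, then some context
$(t_0,t_1)$ of $\rho$ satisfies
\begin{equation}\label{eq:twins}
 t_0(a)\leq a,\qquad t_0(b)\nleq a,\qquad t_1(w)\leq c.
\end{equation}
\end{lem}
\begin{proof}
Let $B$ consist of all $(x;z)\in A_0\times A_1^\kappa$ with $(x,z_i)\in\rho$
for every $i$. The diagonal embedding of $\rho$ makes $f$ and $g$ polynomial
operations of $B$. Let $U_i$ project to $u'$ at index $i$ and to $u$ at all
other indices. Define $V_i$ in the same way from $v',v$. Writing $\bar c$
for a constant tuple, we have
\[
 f(U_j,V_j)=p:=(a;\bar c),\qquad g(U_j,V_j)=q:=(b;\bar c).
\]
For $i\ne j$, the elements $f(U_i,V_j)$ and $g(U_i,V_j)$ have the forms
$(a;z)$ and $(b;z)$ with $z_i=w$. Let $\theta$ be the congruence generated
by all these pairs. Lemma~\ref{lem:large}, applied to $B/\theta$, gives
$(p,q)\in\theta$.

Join $p$ to $q$ by translates of generating pairs. No link changes the
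component in $A_1^\kappa$, so this component is $\bar c$ throughout.
Projecting each translation to $A_0$ and an index with $z_i=w$ gives the
required chain. In the idempotent case, some link has exactly one member
below $a$. Since $\tau_0(a)\leq\tau_0(b)$, the underlying context satisfies
\eqref{eq:twins}.
\end{proof}

\begin{cor}\label{cor:D2}
Let $\cV$ be residually small and contain $D_2$. Suppose that $A\in\cV$ and
that $a+yz=a$ and $b+yz=b$ in $A$. Then $a$ and $b$ are joined by links
$\{\tau(a),\tau(b)\}$ whose translations have proper contexts.
\end{cor}
\begin{proof}
Take $\rho=A\times D_2$, $f=\xi\eta+(a,0)$, $g=\xi\eta+(b,0)$, and
\[
 u=(y,0),\quad u'=(y,1),\quad v=(z,1),\quad v'=(z,0).
\]
Here $c=0$ and $w=1$. A translation of $D_2$ sending $1$ to $0$ has a proper
context.
\end{proof}

The following known result is needed only for Corollary~\ref{cor:main}.

\begin{thm}[\cite{GS,McK81,McK83}]\label{thm:semigroups}
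Every residually finite variety of semigroups has a finite residual bound.
The variety generated by a finite semigroup is residually small if and only
if it is residually finite, and this can be decided from the multiplication
table.
\end{thm}

\section{The two additively idempotent varieties}\label{sec:ai}

All semirings in this section are additively idempotent.

\begin{thm}\label{thm:ai}
A subdirectly irreducible ai-semiring satisfying \eqref{eq:R} or
\eqref{eq:D} has at most $16$ elements. Conversely, a residually small
variety of ai-semirings satisfies \eqref{eq:D} if it contains $D_2$, and
\eqref{eq:R} otherwise.
\end{thm}

\subsection{The bound for the two identities}

The first lemma does not use additive idempotence and will be needed again.

\begin{lem}\label{lem:rect}
Let $I$ be a face of a semiring $A$ such that $xy,x'y'\in I$ implies
$xy'\in I$. Put
\[
 X=\{x:xA\cap I\ne\varnothing\},\quad
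 Y=\{y:Ay\cap I\ne\varnothing\},\quad
 Z=\{w:AwA\cap I\ne\varnothing\}.
\]
Each of these sets is empty or a face, and
\begin{equation}\label{eq:rules}
\begin{aligned}
 xy\in I&\iff x\in X,\ y\in Y,&\qquad xw\in X&\iff x\in X,\ w\in Z,\\
 ww'\in Z&\iff w,w'\in Z,& wy\in Y&\iff w\in Z,\ y\in Y.
\end{aligned}
\end{equation}
In particular, for contexts $t$ of a fixed shape, $t(x)\in I$ is the
conjunction of a condition on $t$ and a condition on $x$.
\end{lem}
\begin{proof}
The forward implications follow from the definitions, and the first converse
is the hypothesis. If $x\in X$ and $x'wy'\in I$, then $wy'\in Y$, so
$xwy'\in I$ and $xw\in X$. The rule for $Y$ is dual. If $w,w'\in Z$, choose
$x\in X$ and $y\in Y$; then $(xw)(w'y)\in I$, so $ww'\in Z$. Finally, by
these rules each nonempty set among $X,Y,Z$ is the preimage of $I$ under one
context.
\end{proof}

Identity \eqref{eq:D} says that every map $x\mapsto x+c$ is an endomorphism.
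If $yz\leq c$, it gives $c=(c+y)(c+z)$, and identifying its variables gives
$x\leq x^2$. Thus \eqref{eq:D} implies
\begin{equation}\label{eq:Dform}
 x\leq x^2,\qquad\text{and}\qquad
 yz\leq c\ \Longrightarrow\ c^2=c,\quad yc\leq c,\quad cz\leq c.
\end{equation}
Conversely, \eqref{eq:Dform} implies \eqref{eq:D}: take $c=x+yz$ and expand
$(x+y)(x+z)$.

\begin{lem}\label{lem:sixteen}
A subdirectly irreducible ai-semiring $A$ satisfying \eqref{eq:R} or
\eqref{eq:D} has at most $16$ elements.
\end{lem}
\begin{proof}
Choose a pair $a<b$ in the monolith and put $I=\{x:x\leq a\}$. Under
\eqref{eq:R}, Lemma~\ref{lem:rect} shows that membership in $I,X,Y,Z$
defines a congruence with at most $16$ classes. It separates $a$ and $b$, so
it is equality.

Assume \eqref{eq:D}. The endomorphism $x\mapsto x+a$ separates $a$ and $b$
and is therefore injective. As $x$ and $x+a$ have the same image, $a$ is the
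least element. For $c\ne a$, the endomorphism $x\mapsto x+c$ identifies $a$
with $c$, hence with $b$. Thus $b\leq c$. If $a^2\ne a$, no product belongs
to $I=\{a\}$, and $|A|=2$. If $a^2=a$, then $b^2=b$ by \eqref{eq:Dform}, so
$yz\geq b$ whenever $y,z\ne a$. Consequently
\[
 yz=a\iff(y=a\text{ and }az=a)\ \text{ or }\ (z=a\text{ and }ya=a).
\]
Consider the four tests $x=a$, $ax=a$, $xa=a$, $axa=a$. Applying the display
to $y\cdot z$, $ay\cdot z$, $y\cdot za$ and $ay\cdot za$ shows that the
tests on $y$ and $z$ determine those on $yz$. They also determine those on
$y+z$. They therefore define a congruence with at most $16$ classes that
separates $a$ and $b$.
\end{proof}

\subsection{Varieties without the two-element lattice}

For the rest of this section, $\cV$ is a residually small variety of
ai-semirings.

\begin{lem}\label{lem:compact}
The variety $\cV$ has a finite residual bound. In particular, it is locally
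finite.
\end{lem}
\begin{proof}
Let $\varphi(x,y,b,c)$ say that some context $t$ satisfies $t(x)\leq c$ and
$b\leq t(y)+c$, or satisfies these conditions with $x,y$ interchanged. This
is a first-order formula. It implies that any congruence identifying $x,y$
identifies $c,b+c$.

Let $A\in\cV$ be subdirectly irreducible, with $a<b$ in its monolith. Choose
a face $I$ maximal subject to containing $a$ and omitting $b$. For distinct
$x,y$, some context sends exactly one of them, say $x$, into $I$. By
maximality, $b\leq t(y)+c$ for some $c\in I$. Enlarging $c$ within $I$, we
obtain $\varphi(x,y,b,c)$. By taking a sum, one $c\in I$ serves for any
finite set of pairs, and $b\nleq c$.

If there were no finite residual bound, compactness would give a member of
$\cV$ with elements $b\nleq c$ and $x_i$ $(i<\kappa)$ satisfying
$\varphi(x_i,x_j,b,c)$ for all $i\ne j$. This contradicts
Lemma~\ref{lem:large}.
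\end{proof}

\begin{lem}\label{lem:noD2}
A subdirectly irreducible $A\in\cV$ in which $D_2$ does not embed satisfies
\eqref{eq:R}.
\end{lem}
\begin{proof}
The algebra $A$ is finite. Choose $c$ maximal among the elements that are
not greatest in their monolith class, and let $b$ be greatest in the class
of $c$. For elements $z$ and contexts $t$,
\begin{equation}\label{eq:cover}
 z\nleq c\ \Longrightarrow\ b\leq z+c,\qquad
 t(c)\leq c\ \Longrightarrow\ t(b)\leq b.
\end{equation}
Indeed, in the first case $z+c$ is greatest in its class, which contains
$z+b$. In the second, $t(b)+c$ is in the class of $c$.

Suppose that \eqref{eq:R} fails. Some context $s$ sends exactly one side of
a failed instance below $c$. After renaming, we have $s(xy)\leq c$,
$s(x'y')\leq c$ and $s(x'y)\nleq c$. Apply Lemma~\ref{lem:twin} with
$\rho=A\times A$, $f=s(\xi\eta)+(c,c)$, $g=s(\xi\eta)+(b,c)$, and
\[
 u=(x,x),\quad u'=(x,x'),\quad v=(y,y),\quad v'=(y,y').
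\]
Here $w=s(x'y)+c\geq b$. We obtain contexts $t_0,t_1$ of the same shape with
$t_0(c)\leq c$, $t_0(b)\nleq c$ and $t_1(b)\leq c$.

Choose $k$ such that $A$ satisfies $x^{2k}\approx x^k$, and form the
composite contexts $\varepsilon=t_0^k$ and
$\varepsilon'=(\varepsilon t_1\varepsilon)^k$. By \eqref{eq:cover} and
induction, $b\leq t_0^j(b)+c$ for all $j$, so $\varepsilon(b)\nleq c$. On
the other hand, $\varepsilon(b)\leq b$ and $\varepsilon(c)\leq c$ give
$\varepsilon'(b)\leq c$. Hence some entry $e$ of $\varepsilon$ is not below
the corresponding entry $e'$ of $\varepsilon'$. Both are multiplicative
idempotents, and $ee'=e'e=e'$. Thus $\{e',e+e'\}$ is a copy of $D_2$, a
contradiction.
\end{proof}

\subsection{Varieties containing the two-element lattice}

\begin{lem}\label{lem:withD2}
If $D_2\in\cV$, then $\cV$ satisfies \eqref{eq:D}.
\end{lem}
\begin{proof}
We verify \eqref{eq:Dform} in an arbitrary $A\in\cV$.

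\textbf{One generator.}
Consider a member of $\cV$ generated by $x$. It is finite, so $x^{2k}=x^k$
for some $k$. Each multiplicative idempotent $p$ is a sum of powers of $x$.
Expanding $p=p^k$ shows that $x^k\leq p$ and $x^kp=p$. For two such elements
$p,q$, we get $qp\geq x^kp=p$. Hence $D_2$ does not embed in a one-generated
member. Applying Lemma~\ref{lem:noD2} to its subdirectly irreducible
quotients shows that such a member satisfies \eqref{eq:R}. Since
$x^j=x\cdot x^{j-1}+x^{j-1}\cdot x$, it follows that
\begin{equation}\label{eq:powers}
 x^2\leq x^j\qquad(j\geq2).
\end{equation}

\textbf{Elements above a product.}
Let $yz\leq c$. The set
\[
 (A\times\{0\})\cup\{(x,1):c^j\leq x\text{ for some }j\geq1\}
\]
is a subsemiring of $A\times D_2$. In it, both $a=(c,0)$ and $b=(c,1)$
absorb $(y,0)(z,0)$. Corollary~\ref{cor:D2} gives a proper context $t$ with
$t(a)\leq a$ and $t(b)\nleq a$. All its entries must have second coordinate
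$1$. Thus $c^j\leq c$ for some $j\geq2$, and $c^2\leq c$ by
\eqref{eq:powers}.

In particular, $x^2\leq x^3\leq x^4\leq x^2$. Hence all products in the
subsemiring generated by $x$ equal $x^2$. Corollary~\ref{cor:D2}, applied
there to $x^2$ and $x+x^2$, gives $x\leq x^2$. We conclude that every
element above a product is a multiplicative idempotent.

\textbf{The remaining inequalities.}
Let $yz\leq c$. By duality it suffices to prove $yc\leq c$. Since $y+yzy$ is
a multiplicative idempotent, $y^2\leq y+yzy$, and so $y^2z\leq yz$. Put
$y'=y+c$, $z'=yz$ and $b=y'c$. Then
\[
 z'\leq c\leq y',\qquad y'z'\leq c,\qquad c\leq b=bc.
\]
We must show that $b=c$. For $d\in A$, or with $d$ absent,
\begin{equation}\label{eq:split}
 bdb\leq bdc+cdb.
\end{equation}
Indeed, the right side equals its square and is therefore above
$bdc\cdot cdb=b(cd)^2b=bcdb=bdb$.

Suppose that $c<b$. Let $\rho\subseteq A\times A$ be generated by $(b,c)$
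and
\[
 u=(c,c),\quad u'=(c,y'),\quad v=(z',c),\quad v'=(z',z').
\]
Lemma~\ref{lem:twin}, with $f=\xi\eta+(c,c)$ and $g=\xi\eta+(b,c)$, gives a
context $(t_0,t_1)$ of $\rho$ such that
\[
 t_0(c)\leq c,\qquad t_0(b)\nleq c,\qquad t_1(b)\leq c.
\]
By distributing and selecting a summand, assume that its entries are
products of the five generators. In the product $t_0(b)$, mark the argument
$b$ and each factor $b$ that comes from the generator $(b,c)$. Repeated use
of \eqref{eq:split} puts $t_0(b)$ below a sum of products in each of which
one marked factor is retained and all other marked factors are replaced by
$c$. If the argument is replaced, the product is below $t_0(c)$. If it is
retained, the product is below $t_1(b)$, because in each of $u,u',v,v'$ the
first coordinate is below the second. Thus $t_0(b)\leq c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ai}]
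Combine Lemmas~\ref{lem:sixteen}, \ref{lem:noD2} and~\ref{lem:withD2}.
\end{proof}

\begin{remark}
Among the six two-element ai-semirings \cite{SR}, only $D_2$ fails
\eqref{eq:R}, and only the semiring $N_2$, whose products all equal its
least element, fails \eqref{eq:D}. Thus $\V(D_2\times N_2)$ is not
residually small, although it is the join of two minimal varieties.
\end{remark}

\section{The additive reduct}\label{sec:additive}

We now drop additive idempotence.

\begin{thm}\label{thm:additive}
A residually small variety of semirings satisfies $nx\approx2nx$ for some
$n\geq2$. For every such $n$, it satisfies \eqref{eq:add}.
\end{thm}

\subsection{Periodic addition}

In this subsection, $\cV$ is residually small and satisfies $nx\approx2nx$,
where $n\geq2$. For $A\in\cV$, the map $x\mapsto nx$ is an endomorphism onto
the ai-semiring $E(A)$ of idempotents. Every context maps $E(A)$ into
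itself. By Theorem~\ref{thm:ai}, $E(A)$ satisfies \eqref{eq:R} or
\eqref{eq:D}.

\begin{lem}\label{lem:absorb}
The variety $\cV$ satisfies $x+ny\approx(n+1)x+ny$.
\end{lem}
\begin{proof}
In $A\in\cV$, put $a=x+ny$, $e_0=ny$ and $e_1=na$. The set
$I=\{e\in E(A):e\leq a\}$ is a face of $E(A)$. It contains $e_0$ and is
contained in the face $I_1=\{e\in E(A):e\leq e_1\}$. Suppose that the
identity fails at $x,y$, so that $e_1\notin I$.

Write $p\sim q$ if $p+e=q+e$ for some $e\in I$. This is an equivalence on
$A$, and $p\sim a$ implies $p\leq a$. For $h\in E(A)$ and a translation
$\tau$ with context $t$,
\begin{equation}\label{eq:sim}
 a\sim a+h\iff h\in I,\qquad
 t(h)\in I\ \Longrightarrow\ \tau(a)\sim\tau(a+h).
\end{equation}

Apply Lemma~\ref{lem:twin} with $\rho=A\times A$, $f=\xi+\eta+(e_0,e_0)$,
$g=\xi+\eta+(e_1,e_0)$, and
\[
 u=(e_0,e_0),\quad u'=(e_0,a),\quad v=(a,a),\quad v'=(a,e_0).
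\]
Here $b=a+e_1$, $c=a$ and $w=2a$. Some link has exactly one member
equivalent to $a$. Its contexts satisfy
\[
 t_0(a)\leq a,\qquad t_0(e_1)\notin I,\qquad 2t_1(a)\leq a.
\]
Iteration gives $2^kt_1^k(a)\leq a$, so $t_1^k(e_1)\in I$ when $2^k\geq n$.
Replacing the entries of a context by their $n$-fold sums does not change
its action on $E(A)$. From $t_1^k$ and $t_0$ we thus obtain contexts $s,t$
of $E(A)$, of the same shape, with
\[
 s(e_1)\in I,\qquad t(e_0)\in I,\qquad t(e_1)\notin I.
\]
By Lemma~\ref{lem:rect}, $E(A)$ does not satisfy \eqref{eq:R}. Hence it
satisfies \eqref{eq:D}.

By \eqref{eq:Dform}, if a context of $E(A)$ sends some element into a face,
then multiplication by either entry, on its own side, preserves that face.
Both $s$ and $t$ send $e_0$ into $I\subseteq I_1$. Therefore the context
$t'$ whose entries are the sums of the corresponding entries of $s$ and $t$
preserves $I$ and $I_1$. Put $h=t'(e_1)$. Then $h\leq e_1$, and $h\notin I$
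because $h\geq t(e_1)$.

Apply Lemma~\ref{lem:twin} again, with $\rho=\{(p,q):np\leq nq\}$. Let $\xi$
range over the tuples of entries of contexts of the present shape, and take
\begin{gather*}
 f=\xi(\eta)+(a,a),\qquad g=\xi(\eta)+(a+h,a),\\
 u=(s,s),\quad u'=(s,t'),\quad v=(e_0,e_1),\quad v'=(e_0,e_0).
\end{gather*}
Now $c=a$ and $b=w=a+h$. For the context $(s_0,s_1)$ of any link,
$s_1(h)\leq a$, so $s_1(h)\in I$. Since $(s_0(h),s_1(h))\in\rho$, also
$s_0(h)\in I$. By \eqref{eq:sim}, the chain gives $a\sim a+h$, contrary to
$h\notin I$.
\end{proof}

\begin{lem}\label{lem:periodic-case}
The variety $\cV$ satisfies \eqref{eq:add}.
\end{lem}
\begin{proof}
For $A\in\cV$, the set $C=\{x:(n+1)x=x\}$ is an absorbing ideal. Closure
under addition follows from Lemma~\ref{lem:absorb}, since $y+x=(y+x)+nx$ for
$x\in C$. The Rees quotient $A/C$ belongs to the subvariety $\mathcal N$
defined by $nx+y\approx nx$. In $\mathcal N$, all elements $nx$ equal one
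element $\infty$ that absorbs both operations. It suffices to show that all
sums in $\mathcal N$ equal $\infty$. For then $x+y=(n+1)(x+y)$ in $A$, and
this element absorbs $nx$.

For either operation $\circ$ of any $B\in\mathcal N$,
\begin{equation}\label{eq:nil}
 a\circ b=b\circ a,\quad a\circ a=\infty
 \quad\Longrightarrow\quad a\circ b=\infty.
\end{equation}
To see this, collapse in $B^\kappa$ all tuples with a coordinate $\infty$.
Let $U_i$ have $a$ at $i$ and $b$ elsewhere, and let $V_i$ have $b$ at $i$
and $a$ elsewhere. Then $U_j\circ V_j$ is the constant tuple with value
$a\circ b$, whereas $U_i\circ V_j$ is collapsed for $i\ne j$. Now use
Lemma~\ref{lem:large}.

In the free $\mathcal N$-algebra on $x,y$, the translates of $2x$ form an
absorbing ideal. By \eqref{eq:nil}, applied to the Rees quotient, it
contains $x+y$. Distributing, we find a word $\mathbf w$ containing $x$ such
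that $\mathcal N$ satisfies either $x+y\approx2\mathbf w$ or
$x+y\approx2\mathbf w+\mathbf s$ for a term $\mathbf s$.

In the second case, three applications of the identity write any sum as
\[
 2w+s=w+(w+s)=2w'+(w+s')=2(w'+w'')+s''.
\]
Every sum is thus above twice a sum, and hence above $2^k$ times a sum for
every $k$. So it equals $\infty$.

In the first case, it is enough to prove $2x=\infty$. If $\mathbf w=x$,
substitute $ny$ for $y$. Otherwise $2x\approx2x^k$, where $k\geq2$ is the
length of $\mathbf w$. If $2x\ne\infty$, take the greatest $i\geq1$ with
$a=2^ix\ne\infty$. Then $ax^{k-1}=x^{k-1}a=a$ and $a^2=(2^{2i}x)x=\infty$,
contrary to \eqref{eq:nil}.
\end{proof}

\subsection{Periodicity and a subdirect decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Only periodicity remains to be proved. Let $F$ be the free algebra on $x$ in
a residually small variety $\cV$. We first claim that
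\begin{equation}\label{eq:stable}
 (M+1)x\leq Mx\quad\text{for some }M\geq1.
\end{equation}
By Lemma~\ref{lem:periodic-case} with $n=3$, the subvariety defined by
$3y\approx4y$ satisfies $2y\approx3y$. The pairs $(q,q+x^d)$ with
$3x^d\leq q$ generate an equivalence on $F$ that is invariant under addition
and under multiplication by $x$. It is therefore a congruence, and it
contains every pair $(3z,4z)$. Hence these pairs join $2x$ to $3x$.

Write $p\asymp q$ if $p+Mx\leq q+Mx\leq p+Mx$ for some $M\geq1$. This is an
equivalence. If \eqref{eq:stable} fails, then $2x\not\asymp3x$, so some link
$(q,q+x^d)$ has exactly one member equivalent to $2x$. That member is above
$3x^d$, whence $3x^d+Mx\leq(M+2)x$ for some $M$. The failure of
\eqref{eq:stable} forces $d\geq2$. Put $N=M+2$. Then $\cV$ satisfies
$Nx\approx\mathbf P(x)$ for a polynomial $\mathbf P$ containing $x^d$.
Substituting $2x$ and using $2^d>2$, we obtain
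\[
 2Nx=\mathbf P(2x)\geq2\mathbf P(x)+x^d=2Nx+x^d.
\]
Thus $q\asymp q+x^d$, a contradiction. This proves \eqref{eq:stable}.

Consequently $\cV$ satisfies
\[
 Mx\approx Mx+\sum_{d=1}^{D}k_dx^d,\qquad k_d\geq0,\quad k_1>0,
\]
where summands with zero coefficient are omitted. Also $2Mx\leq Mx$, so $Mx$
lies in a maximal subgroup $G$ of $(F,+)$. Let $e$ be its neutral element.
Each $g_d=k_dx^d+e$ belongs to $G$. Substituting $jx$ for $x$ and cancelling
in $G$ gives $\sum_dj^dg_d=e$ for $j=1,\ldots,D$. The matrix $(j^d)$ has
nonzero determinant, so $g_1$ has finite order $r$. Hence $Mx=(M+rk_1)x$,
and $nx\approx2nx$ holds for a suitable $n\geq2$.
\end{proof}

Conversely, \eqref{eq:add} gives $2x\approx(n+2)x$, and hence
$nx\approx2nx$. When \eqref{eq:add} holds, we call a semiring \emph{regular}
if it satisfies $(n+1)x\approx x$.

\begin{lem}\label{lem:split}
A semiring $A$ satisfying \eqref{eq:add} is a subdirect product of a regular
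semiring and a semiring with constant addition.
\end{lem}
\begin{proof}
The map $x\mapsto(n+1)x$ is an endomorphism onto the absorbing ideal $A+A$,
which it fixes pointwise. Its kernel and the Rees congruence of $A+A$
therefore meet in equality.
\end{proof}

\section{The regular members}\label{sec:regular}

Throughout this section, up to the proof of Theorem~\ref{thm:main}, $\cV$
satisfies \eqref{eq:add} for a fixed $n\geq2$.

\begin{thm}\label{thm:regular}
If $\cV$ is residually small, it satisfies system \textup{I} or system
\textup{II}. If it satisfies either system, its regular subdirectly
irreducible members have bounded finite order.
\end{thm}

\subsection{Groups and admissible contexts}

Let $A\in\cV$ be regular and let $e\in E(A)$. Put
\[
 G_e=\{x:nx=e\},\qquad I_e=\{x:nx\leq e\}.
\]
Then $G_e$ is an abelian group with neutral element $e$ and exponent
dividing $n$. The set $I_e$ is a face, and $\pi(x)=x+e$ is an additive map
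$I_e\to G_e$. Call a context $t$ \emph{admissible} if $t(e)\in I_e$. An
admissible context acts as an endomorphism of $G_e$ by $t\cdot g=t(g)+e$,
and this action respects composition. Any other context sends all of $G_e$
outside $I_e$.

For an additive subsemigroup $C$ of $A$, let $\overline C$ be its quotient
by the relation ``$x+z=y+z$ for some $z\in C$''. This is a group, through
which every additive map from $C$ to a group factors. If $C$ is a
subsemiring, then $\overline C$ is a ring in $\cV$. Rings need not have an
identity, and $J(R)$ is the Jacobson radical.

\begin{lem}\label{lem:character}
Let $A\in\cV$ be regular and subdirectly irreducible, but not additively
idempotent. There are $e\in E(A)$ and $d\in G_e\setminus\{e\}$ with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The pair $(d,e)$ belongs to the monolith.
\item There is an additive map $\chi\colon A\to\Zn^\infty$ such that
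$\chi^{-1}(\Zn)=I_e$ and $\equiv_\chi$ is equality. If $I_e$ contains no
product, then $|A|\leq n+1$.
\item Every nontrivial subgroup of $G_e$ invariant under the admissible
contexts contains $d$.
\end{enumerate}
\end{lem}
\begin{proof}
The endomorphism $x\mapsto nx$ is not injective. Thus a pair $a\ne b$ in the
monolith has $na=nb=e$, and we take $d=a+(n-1)b$. Choose a homomorphism
$\chi_0\colon G_e\to\Zn$ with $\chi_0(d)\ne0$. Let $\chi$ equal $\chi_0\pi$
on $I_e$ and $\infty$ elsewhere. It separates $d$ and $e$, so $\equiv_\chi$
is equality. If $I_e$ contains no product, $\chi$ itself is injective.

If an invariant subgroup $N$ omits $d$, we may choose $\chi_0$ to vanish on
$N$. Then $g\equiv_\chi e$ for all $g\in N$, so $N$ is trivial.
\end{proof}

\subsection{The second identities}

\begin{lem}\label{lem:star}
If $\cV$ is residually small, it satisfies an identity \eqref{eq:star}.
\end{lem}
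\begin{proof}
Every such identity holds when addition is constant. By
Lemma~\ref{lem:split}, it suffices to work in the free regular member of
$\cV$ on $x,y,z$. Let $A$ be its subsemiring generated by $x,y,nz$. Put
$p=xy+nz$ and $e=np$. Let $N$ be the subgroup of $G_e$ generated by all
$t\cdot p$, where $t$ is a proper admissible context of $A$. Expand the
entries of these contexts into words in the generators. A word involving
$nz$ contributes only $e$. Thus $p\in N$ yields an identity \eqref{eq:star}.

Suppose that $p\notin N$. Let $B\subseteq A^\kappa$ be the subsemiring of
tuples $b$ such that $nb_i$ is independent of $i$ and all but finitely many
$b_i$ are idempotent. Define an additive map
$\chi\colon B\to(G_e/N)^\infty$ by
\[
 \chi(b)=\sum_i\pi(b_i)+N\quad\text{if all }b_i\in I_e,
 \qquad \chi(b)=\infty\quad\text{otherwise}.
\]
Let $P_i$ have $p$ at $i$ and $e$ elsewhere. Then $\chi(P_i)=p+N$. For a
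proper context $t$ of $B$, the value $\chi(t(P_i))$ is $N$ for all $i$ or is
$\infty$ for all $i$. Hence all the $P_i$ lie in one class of $\equiv_\chi$,
and this class omits the constant tuple $\bar e$.

Let $U_i$ have $x$ at $i$ and $nx$ elsewhere, and define $V_i$ likewise from
$y$. Then $U_jV_j+\bar e=P_j$, while $U_iV_j+\bar e=\bar e$ for $i\ne j$.
This contradicts Lemma~\ref{lem:large} in $B/{\equiv_\chi}$.
\end{proof}

The next facts belong to the ring case; compare \cite{McK82}. We include the
proof.

\begin{lem}\label{lem:rings}
Suppose that $\cV$ satisfies an identity \eqref{eq:star}. Every ring
$R\in\cV$ satisfies $J(R)^2=0$, and is finite if it is finitely generated.
There is an integer $q\geq2$ such that every primitive ring in $\cV$ has at
most $q$ elements and is a field or a ring of $2\times2$ matrices over a
field.
\end{lem}
\begin{proof}
Rings in $\cV$ satisfy $nx=0$ and
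\begin{equation}\label{eq:ring}
 xy=\sum_k\boldsymbol\ell_k\,xy\,\mathbf r_k.
\end{equation}
In particular, $x^2=x^3h(x)$ for a fixed $h\in\mathbb Z[x]$. For
$x\in J(R)$, the element $xh(x)$ is quasi-regular, so $x^2=0$. Thus $J(R)$
is anticommutative. Each word on the right of \eqref{eq:ring} has a repeated
letter, so $J(R)^2=0$.

The matrix units $x=e_{12}$ and $y=e_{23}$ violate \eqref{eq:ring}. By the
density theorem, a primitive ring in $\cV$ is a matrix ring of size at most
two over a division ring $K\in\cV$. The characteristic of $K$ divides $n$,
and its elements are roots of the nonzero polynomial $x^2-x^3h(x)$ over the
prime field. By Jacobson's commutativity theorem, $K$ is a field, and the
degree of that polynomial bounds its order.

A finitely generated $R\in\cV$ consequently has only finitely many primitive
ideals. So $J(R)$ has finite index and is finitely generated as an ideal.
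Since $J(R)^2=0$ and $nJ(R)=0$, it is finite.
\end{proof}

\begin{lem}\label{lem:necessity}
If $\cV$ is residually small, it satisfies system \textup{I} or system
\textup{II}.
\end{lem}
\begin{proof}
The first identities of the two systems say that every $E(A)$ satisfies
\eqref{eq:R} or \eqref{eq:D}, respectively. If $D_2\notin\cV$, system I
follows from Theorem~\ref{thm:ai} and Lemma~\ref{lem:star}.

If $D_2\in\cV$, the first identity of system II holds. By
Corollary~\ref{cor:D2}, $\cV$ contains no nonzero ring with zero
multiplication. Lemmas~\ref{lem:star} and~\ref{lem:rings} now show that its
rings are subdirect products of fields of bounded order. They satisfy
$x^m\approx x$ for some $m\geq2$. In a regular member, $e=n(x+yz)$ satisfies
$e^2=e$ by \eqref{eq:Dform}. Hence $G_e$ is a ring in $\cV$ containing
$x+yz$, and $(x+yz)^m=x+yz$. This identity also holds when addition is
constant, so Lemma~\ref{lem:split} finishes the proof.
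\end{proof}

\subsection{The bound for system II}

\begin{lem}\label{lem:II}
Under system \textup{II}, a regular subdirectly irreducible $A\in\cV$ has at
most $\max\{16,n+1,m+1\}$ elements.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:sixteen} and~\ref{lem:character}, we may assume that $A$
is not additively idempotent and that, for $d,e$ as in the latter lemma,
$I_e$ contains a product. Then $e^2=e$, so $G_e$ is a ring. All rings in
$\cV$ satisfy $x^m\approx x$.

Put $Z=\{w:ewe\in I_e\}$, a face containing $G_e$. The map
$w\mapsto\hat w=nw+e$ is an endomorphism of $A$. Its image has least element
$e$ and, by \eqref{eq:Dform}, idempotent multiplication. We have $w\in Z$
exactly when $e\hat we=e$. The inequalities
\[
 e\hat ve+e\hat we\leq e\hat v\hat we
 \leq e(\hat v+\hat w)^2e=e\hat ve+e\hat we
\]
show that $vw\in Z$ exactly when $v,w\in Z$. Thus the natural map
$Z\to\overline Z$, extended by the value $\infty$, is a homomorphism
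$A\to\overline Z^{\,\infty}$.

It separates $d$ and $e$. Indeed, $d+w=e+w$ with $w\in Z$ would give
$d^3+\pi(dwd)=e+\pi(dwd)$ in $G_e$. Then $d$ would be nilpotent in that
ring, contrary to $d^m=d\ne e$. The ring $\overline Z$ is a subdirect
product of fields of order at most $m$. For one of these fields $K$, the
resulting map $A\to K^\infty$ separates $d$ and $e$, and is therefore
injective.
\end{proof}

\subsection{The bound for system I}

Assume that $\cV$ satisfies system I, and take $q$ from
Lemma~\ref{lem:rings}. Lemma~\ref{lem:rect} applies to each face $I_e$ of a
regular member. We denote the associated sets by $X,Y,Z$. If $Z$ is
nonempty, it is a subsemiring.

\begin{lem}\label{lem:local}
Every finitely generated regular $A\in\cV$ is finite.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:sixteen}, \eqref{eq:R} defines a locally finite variety of
ai-semirings, so $E(A)$ is finite. Each $G_e$ is generated by the elements
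$\pi(w)$, where $w\in I_e$ is a product of generators. There are finitely
many products of length at most two. A longer one is $xwy$, with generators
$x\in X$, $y\in Y$ and with $w\in Z$. By \eqref{eq:rules}, the face $Z$ is
generated as a semiring by the generators of $A$ that it contains. Hence
$\overline Z$ is finite by Lemma~\ref{lem:rings}. The additive map
$w\mapsto\pi(xwy)$ factors through $\overline Z$. Thus $G_e$ is a finitely
generated abelian group of finite exponent.
\end{proof}

The main step bounds the rank of the pairing $X\times Y\to G_e$.

\begin{lem}\label{lem:pairing}
Let $A,d,e$ be as in Lemma~\ref{lem:character}, with $A$ finite and $I_e$
containing a product. There are subgroups of $\overline X$ and
$\overline Y$, each of index at most $q^2$, whose preimages $X_0\subseteq X$
and $Y_0\subseteq Y$ satisfy $\pi(xy)=e$ for all $x\in X_0$, $y\in Y_0$.
\end{lem}
\begin{proof}
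For $x\in X$ and $y\in Y$, substitute $z=e$ in \eqref{eq:star}. Since $I_e$
is a face, the resulting contexts $t_k$ are admissible, and
\begin{equation}\label{eq:unit}
 \pi(xy)=\sum_k t_k\cdot\pi(xy)\quad\text{in }G_e.
\end{equation}
If there is no proper admissible context, this sum is empty and we take
$X_0=X$, $Y_0=Y$. Assume that there is one. Below we write $0$ for the
neutral element $e$ of $G_e$.

\textbf{The ring of operators.}
By \eqref{eq:rules}, the entries of an admissible context lie in $X$ on the
left and in $Y$ on the right. If one context of a given shape is admissible,
so is every context of that shape with such entries. Call the shape
admissible in this case. If an admissible context $t$ has a left entry, then
$t(xy)\in I_e$ for all $x\in X$, $y\in Y$, and hence $X\subseteq Z$. In this
case $X$ is a subsemiring, and we put $U=\overline X$. If there is no such
context, put $U=0$. Dually, an admissible right entry forces $Y\subseteq Z$,
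and we put $W=\overline Y^{\,\mathrm{op}}$; otherwise put $W=0$. In
particular, all entries of admissible contexts belong to $Z$.

Adjoin identities to the $\Zn$-algebras $U,W$ and form
\[
 (\Zn\oplus U)\otimes(\Zn\oplus W)=\Zn\oplus U\oplus W\oplus(U\otimes W).
\]
The four summands correspond to the four shapes. Let $\Lambda$ be the sum of
those corresponding to admissible shapes. It is a subring, because
admissible contexts are closed under composition. The action of a context is
additive in each entry, so $G_e$ is a $\Lambda$-module. By
Lemma~\ref{lem:character}(iii), $M=\Lambda d$ is its least nonzero
submodule.

Let $\mathfrak n$ be the additive span of $J(\Zn)$ and the admissible
contexts having an entry with image in $J(U)$ or $J(W)$, on the
corresponding side. It is a nilpotent ideal of $\Lambda$. The quotient has a
series of ideals with factors among
\[
 \Zn/J(\Zn),\quad U/J(U),\quad W/J(W),\quad (U/J(U))\otimes(W/J(W)).
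\]
These finite rings are semisimple, the last because finite fields are
perfect. Thus $\Lambda/\mathfrak n$ is semisimple.

\textbf{Entries that annihilate $M$.}
Put $R=\overline Z$. Let $P_1,\ldots,P_s$ be its primitive ideals and put
$P_0=R$. Each has index at most $q$. Suppose that admissible left entries
exist. The inclusion $X\subseteq Z$ induces a ring homomorphism
$\phi\colon U\to R$. For $x\in X$, the additive map $Z\to\overline X$
induced by $w\mapsto xw$ factors through $R$. Hence $U\cdot\ker\phi=0$. Put
$Q_i=\phi^{-1}(P_i)$ and $Q=Q_0\cdots Q_s$. Then $\phi(Q)\subseteq J(R)$, so
$Q^2\subseteq\ker\phi$ and $Q^3=0$.

For an ideal $H$ of $U$, let $[H]$ be the span in $\Lambda$ of the
admissible contexts having a left entry with image in $H$. This is an ideal,
and $[H][H']\subseteq[HH']$. Each $[Q_i]M$ is $0$ or $M$. Since $Q^3=0$, we
have $[Q_i]M=0$ for some $i$. Put $P=P_i$. If there are no admissible left
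entries, put $P=R$. Choose $P'$ in the same way for right entries.

Let $Z_0$ be the preimage of $P\cap P'$ in $Z$. It is a multiplicative ideal
of $Z$, and every admissible context with an entry in $Z_0$ annihilates $M$.
Put $X_0=X\cap Z_0$ if $X\subseteq Z$, and $X_0=X$ otherwise. Define $Y_0$
likewise. These sets are preimages of subgroups of index at most $q^2$.

\textbf{Vanishing of the products.}
The set $\Pi=\{\pi(xy):x\in X_0,\ y\in Y_0\}$ is closed under integer
multiples. It is also invariant under admissible contexts. Indeed,
$t\cdot\pi(xy)=\pi((lx)(yr))$; if $l$ is present, then $X\subseteq Z$ and
$lx\in X_0$, and dually for $r$.

Suppose that $\Pi\ne\{0\}$, and choose a nonzero $p=\pi(xy)$, with
$x\in X_0$ and $y\in Y_0$, for which $\Lambda p$ is minimal. Each of the
chosen spanning elements of $\mathfrak n$ sends $p$ into
$\Pi\cap\mathfrak np$. Since $\mathfrak n$ is nilpotent, $\mathfrak np$ is a
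proper submodule of $\Lambda p$. Minimality gives $\mathfrak np=0$. Thus
$\Lambda p$ is semisimple, and it must equal $M$.

Consider a context $t_k$ in \eqref{eq:unit}. Its entries lie in $Z$, and by
\eqref{eq:rules} so do the values of all letters in
$\boldsymbol\ell_k\mathbf r_k$. This is true for every choice of arguments
from $X$ and $Y$. Hence, if the letter $x$ occurs, then $X\subseteq Z$ and
our chosen element $x$ lies in $Z_0$. The same holds for $y$. At least one
letter occurs, so $t_k$ has an entry in $Z_0$ and annihilates $p\in M$. Now
\eqref{eq:unit} gives $p=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Lemmas~\ref{lem:necessity} and~\ref{lem:II}, it remains to bound a
regular subdirectly irreducible $A$ under system I. Suppose first that $A$
is finite. By Lemmas~\ref{lem:sixteen} and~\ref{lem:character}, we may
assume that Lemma~\ref{lem:pairing} applies. Take $\chi$ from
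Lemma~\ref{lem:character}.

The rule $(x,y)\mapsto\chi(xy)$ induces a biadditive map
$\overline X\times\overline Y\to\Zn$ that vanishes on the product of two
subgroups of index at most $q^2$. The elements of $X_0$ induce at most $q^2$
homomorphisms $\overline Y\to\Zn$, so the elements of $X$ induce at most
$q^4$. Moreover, $\chi(xy)=\infty$ unless $x\in X$ and $y\in Y$. Apart from
the constant function $\infty$, there are therefore at most $q^4$ functions
$a\mapsto\chi(la)$ on $A$, and dually at most $q^4$ functions
$a\mapsto\chi(ar)$. In $\chi(lar)$ we can replace first $l$ and then $r$ by
representatives. Thus at most $(q^4+1)^2$ functions $\chi\circ t$ differ
from the constant $\infty$. They separate the elements of $A$, so
\[
 |A|\leq(n+1)^{(q^4+1)^2}.
\]

By Lemma~\ref{lem:local}, the regular members of $\cV$ form a locally finite
variety. We have shown that it has finitely many finite subdirectly
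irreducible members up to isomorphism. By Quackenbush's theorem
\cite{Quack} (see also \cite[Section~V.3]{BS}), such a variety has no
infinite subdirectly irreducible member.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A semiring with constant addition has the same congruences as its
multiplicative reduct. Hence each subdirectly irreducible member of $\cV$
with constant addition gives one of $\Sg(\cV)$ of the same size.

Conversely, let $T\in\Sg(\cV)$ be subdirectly irreducible. It is a quotient
of a multiplicative subsemigroup $T'$ of a member of $\cV$ with constant sum
$\infty$. The set $T'\cup\{\infty\}$ is a subsemiring, and the congruence on
$T'$ extends to it. So $T$ embeds in the reduct of a member of $\cV$. A
subdirectly irreducible quotient of that member which separates a pair in
the monolith of $T$ still contains a copy of $T$. Thus residual smallness
and residual finiteness both pass from $\cV$ to $\Sg(\cV)$.

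Parts (i) and (ii) now follow from Theorems~\ref{thm:additive}
and~\ref{thm:regular}, since by Lemma~\ref{lem:split} a subdirectly
irreducible semiring satisfying \eqref{eq:add} is regular or has constant
addition. Part (iii) is Theorem~\ref{thm:ai}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) follows from Theorems~\ref{thm:main}(ii) and~\ref{thm:semigroups}.

Let $\cV=\V(S)$ with $|S|=k$ finite. Compute $n\geq2$ such that $S$
satisfies $nx\approx2nx$. If \eqref{eq:add} fails, $\cV$ is not residually
small, so assume that it holds. Let $F$ be the finite free $\cV$-algebra on
$2k$ generators. The Rees quotient $T=F/(F+F)$ is free on these generators
among the members with constant addition. We claim that its multiplicative
reduct generates $\Sg(\cV)$.

Put $S_0=S/(S+S)$. If $S_0$ has a multiplicative idempotent $e\ne\infty$,
collapse $S\times\{\infty\}$ in $S\times\{e,\infty\}$. The result has
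constant addition and $k+1$ elements, and its reduct contains $(S,\cdot)$.
It is a quotient of $T$. Since the reducts of all members of $\cV$ lie in
the variety generated by $(S,\cdot)$, the claim follows in this case.
Otherwise every product of $k$ elements of $S_0$ is $\infty$. By the proof
of Lemma~\ref{lem:split}, $S$ satisfies
$x_1\cdots x_k\approx(n+1)x_1\cdots x_k$. Thus every product of length $k$
is $\infty$ in each member with constant addition. A semigroup identity
failing in such a member then fails in a subsemiring with at most $2k$
generators, and the claim follows again.

Theorems~\ref{thm:main} and~\ref{thm:semigroups} now give (ii) and decide
residual smallness of $\Sg(\cV)$. By Theorem~\ref{thm:regular}, it remains
to test the two systems for the chosen $n$. Their first identities can be
checked in $S$, as can the existence of $m$, since the power maps of $S$ are
eventually periodic. The elements $\boldsymbol\ell(xy+nz)\mathbf r$ allowed
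in \eqref{eq:star} form a computable subset of the finite free $\cV$-algebra
on $x,y,z$. Computing their sums decides whether an identity \eqref{eq:star}
holds. This proves (iii).
\end{proof}

\section{Semirings with zero and identity}\label{sec:constants}

In this section the signature includes a multiplicative identity $1$ and an
additive identity $0$ that absorbs multiplication. Varieties consisting of
rings are covered by \cite{McK82}. All others have the following
description.

\begin{thm}\label{thm:constants}
Let $\mathcal U$ be a variety of semirings with $0$ and $1$ that does not
consist of rings. Then $\mathcal U$ is residually small if and only if it is
generated by $D_2$ and a finite, possibly empty, set of finite fields.
\end{thm}
\begin{proof}
In the initial algebra of $\mathcal U$, no positive multiple of $1$ is $0$.
That algebra therefore maps onto $D_2$. Let $\cV$ be the variety generated
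by the constant-free reducts of the members of $\mathcal U$.

We first embed each member of $\cV$ in such a reduct. Let $F$ be a free
$\mathcal U$-algebra on a nonempty set. The constant-free subsemiring $F'$
on the same generators is free in $\cV$. Evaluations in $D_2$ show that $F$
is the disjoint union of $\{0\}$, $F'$, and the set $F''$ of polynomials
with a positive constant term. Let $\theta$ be a congruence of $F'$. Extend
it by keeping $\{0\}$ as a class and relating $p,q\in F''$ when
\[
 (pf,qf)\in\theta\quad\text{and}\quad(fp,fq)\in\theta
 \qquad\text{for all }f\in F'.
\]
Multiplication by an element of $F''$ preserves $F'$ and $\theta$. Also
$F''+F\subseteq F''$ and $F''F''\subseteq F''$. Associativity and
distributivity then show that the extension is a congruence of $F$, and its
quotient contains $F'/\theta$. Passing to a suitable subdirectly irreducible
quotient, we see that each subdirectly irreducible member of $\cV$ embeds in
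one of $\mathcal U$. Constants do not affect congruences, so $\mathcal U$ is
residually small if and only if $\cV$ is.

Suppose that this is the case. Since $D_2$ fails \eqref{eq:R}, system II
holds. Substituting $y=0$ in \eqref{eq:add} shows that all members are
regular. Let $A\in\mathcal U$ be subdirectly irreducible. If $A$ is
additively idempotent, \eqref{eq:D} gives $x=x+0\cdot0=x^2$ and
$1=1+y\cdot0=1+y$. Multiplication is then the meet of a distributive
lattice, so $A\cong D_2$. Otherwise every $I_e$ contains the product
$0\cdot0$, and the proof of Lemma~\ref{lem:II} embeds $A$ in $K^\infty$ for
a field $K$ of order at most $m$. The image omits $\infty$: if $a$ were sent
to $\infty$, so would be $0=0a$ and every $x=x+0$. Hence $A$ is a field of
order at most $m$.

Conversely, $D_2$ and finitely many finite fields satisfy
$(n+1)x\approx x$ and system II for suitable $n$ and $m$. The associated
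semigroup variety is trivial, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Lyapin}
Bershadsky, S., Kublanovsky, S., Mashevitzky, G. (eds.):
The Lyapin's notebook: a collection of unsolved problems in semigroup theory.
Preprint, arXiv:2604.04763 (2026).

\bibitem{BS}
Burris, S., Sankappanavar, H.P.:
A Course in Universal Algebra.
Springer, New York (1981).

\bibitem{CL}
Chajda, I., L\"anger, H.:
On a variety of commutative multiplicatively idempotent semirings.
Semigroup Forum \textbf{94}, 610--617 (2017); arXiv:1809.10079.

\bibitem{Dolinka}
Dolinka, I.:
On residually finite varieties of involution semigroups.
J. Aust. Math. Soc. \textbf{89}, 181--198 (2010).

\bibitem{FM}
Freese, R., McKenzie, R.:
Residually small varieties with modular congruence lattices.
Trans. Amer. Math. Soc. \textbf{264}, 419--430 (1981).

\bibitem{GS}
Golubov, \`E.A., Sapir, M.V.:
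Varieties of finitely approximable semigroups.
Izv. Vyssh. Uchebn. Zaved. Mat., no.~11, 21--29 (1982).

\bibitem{Guzman}
Guzm\'an, F.:
The variety of Boolean semirings.
J. Pure Appl. Algebra \textbf{78}, 253--270 (1992).

\bibitem{Herstein}
Herstein, I.N.:
Noncommutative Rings.
Carus Mathematical Monographs, vol.~15.
Mathematical Association of America (1968).

\bibitem{HM}
Hobby, D., McKenzie, R.:
The Structure of Finite Algebras.
Contemporary Mathematics, vol.~76.
American Mathematical Society, Providence (1988).

\bibitem{Jackson}
Jackson, M.:
Flat algebras and the translation of universal Horn logic to equational logic.
J. Symb. Log. \textbf{73}, 90--128 (2008).

\bibitem{Kalman}
Kalman, J.A.:
Subdirect decomposition of distributive quasilattices.
Fund. Math. \textbf{71}, 161--163 (1971).

\bibitem{KK}
Kearnes, K.A., Kiss, E.W.:
Residual smallness and weak centrality.
Int. J. Algebra Comput. \textbf{13}, 35--59 (2003).

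\bibitem{KW}
Kearnes, K.A., Willard, R.:
Residually finite, congruence meet-semidistributive varieties of finite type
have a finite residual bound.
Proc. Amer. Math. Soc. \textbf{127}, 2841--2850 (1999).

\bibitem{MaYue}
Ma, Q., Yue, M.:
Two-element factors and finite bases for additively idempotent semirings.
Preprint, arXiv (October 2026).

\bibitem{McK81}
McKenzie, R.:
Residually small varieties of semigroups.
Algebra Univers. \textbf{13}, 171--201 (1981).

\bibitem{McK82}
McKenzie, R.:
Residually small varieties of $K$-algebras.
Algebra Univers. \textbf{14}, 181--196 (1982).

\bibitem{McK83}
McKenzie, R.:
A note on residually small varieties of semigroups.
Algebra Univers. \textbf{17}, 143--149 (1983).

\bibitem{McK96a}
McKenzie, R.:
The residual bounds of finite algebras.
Int. J. Algebra Comput. \textbf{6}, 1--28 (1996).

\bibitem{McK96b}
McKenzie, R.:
The residual bound of a finite algebra is not computable.
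Int. J. Algebra Comput. \textbf{6}, 29--48 (1996).

\bibitem{Olsh}
Ol'shanskii, A.Yu.:
Varieties of finitely approximable groups.
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33}, 915--927 (1969).

\bibitem{Polak}
Pol\'ak, L.:
Syntactic semiring of a language.
In: Mathematical Foundations of Computer Science 2001.
Lecture Notes in Computer Science, vol.~2136, pp.~611--620. Springer (2001).

\bibitem{Quack}
Quackenbush, R.W.:
Equational classes generated by finite algebras.
Algebra Univers. \textbf{1}, 265--266 (1971).

\bibitem{SR}
Shao, Y., Ren, M.M.:
On the varieties generated by ai-semirings of order two.
Semigroup Forum \textbf{91}, 171--184 (2015).

\bibitem{Taylor}
Taylor, W.:
Residually small varieties.
Algebra Univers. \textbf{2}, 33--53 (1972).

\end{thebibliography}
\end{document}
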